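\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title[Multisections with large self-intersection]
{Multisections of surface bundles with large self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-intersection number of a section of a surface bundle with hyperbolic fiber is bounded in terms of the base genus. Mitsumatsu and Vogt asked whether multisections, and in particular compact leaves of foliated bundles, satisfy a bound depending only on the base and fiber genera. We show that they do not, even in a trivial bundle. For all $b,f\geq2$, the self-intersection numbers of connected multisections of $\Sigma_b\times\Sigma_f$ are exactly the multiples of $2f-2$. When $b$ exceeds an absolute constant, all these numbers are realized by compact leaves of foliations transverse to the fibers. We also determine the maximal self-intersection number as a function of the degree, up to an absolute factor.
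\end{abstract}

\maketitle

\section{Introduction}

A \emph{multisection of degree $d$} of a $\Sigma_f$-bundle $E\to\Sigma_b$ is a closed embedded surface $S\subset E$ on which the projection is an unbranched $d$-sheeted covering. All manifolds and bundles are smooth and oriented, and $S$ is oriented by the base. A compact leaf of a foliation transverse to the fibers is an example.

Suppose that $f\geq2$ and $b\geq1$. The self-intersection number of a section satisfies $|S^2|\leq 2b-2$. This follows from the Milnor--Wood inequality or from gauge theory, and Baykur, Korkmaz and Monden showed that it is sharp \cite{Bay,BKM}. Pulling the bundle back to a multisection of degree $d$ gives
\begin{equation}\label{eq:MW}
|S^2|\leq(2b-2)\,d .
\end{equation}
The right hand side grows with $d$, but the obvious ways of raising the degree do not make $S^2$ large. Parallel copies of a surface of nonzero square intersect each other. Disjoint sections of nonzero square are linearly independent in homology, so there are at most $b_2(E)\leq4bf+2$ of them. In their work on compact leaves in $4$-manifolds, Mitsumatsu and Vogt \cite{MV} raised the following problem, which we state in our own words.

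\begin{problem}\label{prob}
Fix $b$ and $f$. Are the self-intersection numbers of multisections of $\Sigma_f$-bundles over $\Sigma_b$ bounded? Are they bounded at least for compact leaves of foliated bundles?
\end{problem}

The foliations with prescribed compact leaves constructed in \cite{MV} come from Thurston's $h$-principle, and need not be transverse to the fibers. Bowden \cite{Bow} used stable commutator lengths to answer an asymptotic version of the first question, in which the genera are not both fixed. To our knowledge, the problem for fixed genera has remained open. We answer both questions in the negative.

\begin{theorem}\label{thm:main}
Let $f\geq2$.

(a) For every $b\geq2$, an integer is the self-intersection number of a connected multisection of $\Sigma_b\times\Sigma_f\to\Sigma_b$ if and only if it is divisible by $2f-2$. In particular, every even integer occurs in $\Sigma_2\times\Sigma_2$.

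(b) There is an absolute constant $b_0$ with the following property. For every $b\geq b_0$, every multiple of $2f-2$ is the self-intersection number of a compact leaf of a $C^\infty$ foliation of $\Sigma_b\times\Sigma_f$ transverse to the fibers.
\end{theorem}

Our method is adapted from Lee's construction of small surface bundles with nonzero signature \cite{Lee}, which builds on the subtraction of Lefschetz fibrations of Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz \cite{EKKOS}. There, two fibrations with matching singular fibers are glued after these fibers are removed. The base genus is kept small by embedding a few relations in many positions, so that the resulting twists can be collected into few commutators. We do the same with braids. We construct two multisections over a torus, each with one singular fiber, and subtract them. The singularities are numerous, but they lie in disjoint discs of the fiber, and so each side needs only one commutator.

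Two other earlier ideas are involved. Spreading a long product of commutators over disjoint discs is the displacement method of Burago, Ivanov and Polterovich \cite{BIP}, which was applied to surface bundles by Baykur and Korkmaz \cite{BK}. Our use of two shears along crossing annuli is a discrete form of the flux pairing studied by Kotschick and Morita \cite{KM}.

\begin{remark}
The range of genera in (a) cannot be enlarged to $b\leq1$ or $f=1$. For such products with $f\geq1$, formula \eqref{eq:square} below shows that every multisection has square zero. On the other hand, the constant $b_0$ in (b) is not explicit, and we do not decide the question on leaves for $2\leq b<b_0$.
\end{remark}

Let $s(b,f,d)$ be the maximum of $|S^2|$ over all connected multisections of degree at most $d$ in all $\Sigma_f$-bundles over $\Sigma_b$. By embedding one relation of the $4$-strand braid group at all scales simultaneously, we show that \eqref{eq:MW} has the right order of magnitude.

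\begin{theorem}\label{thm:linear}
There are absolute constants $c,C>0$ such that, for all $b,f\geq2$ and $d\geq Cf$,
\[
c\,(b-1)\,d\ \leq\ s(b,f,d)\ \leq\ 2(b-1)\,d .
\]
The lower bound is achieved in the trivial bundle.
\end{theorem}

\section{Preliminaries}

\subsection{Braids and diffeomorphisms}

Maps are composed from left to right, and $[x,y]=xyx^{-1}y^{-1}$. We often use the following observation. If some elements lie in pairwise commuting subgroups, and each is a product of $m$ commutators in its own subgroup, then their product is a product of $m$ commutators.

Let $X$ be a closed surface of genus at least $2$, or a compact connected surface with boundary, in which case all maps fix the boundary. Let $P\subset X$ be a set of $d$ interior points. Suppose that a diffeomorphism $\varphi$ preserves $P$ and is isotopic to the identity. The track of $P$ during an isotopy is an element of the braid group $B_d(X)$, called the \emph{braid of $\varphi$}. Since $\Diff_0(X)$ is contractible \cite{EE,ES}, this braid depends only on $\varphi$ and is multiplicative in $\varphi$. It is trivial exactly when $\varphi$ is isotopic to the identity relative to $P$; see \cite{FM}. The same holds for maps and isotopies fixing an extra point $q$, with braids in $X-q$.

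For a disc $U\subset X$, the map $B_m(U)\to B_m(X)$ is injective \cite{PR}. Suppose that $\varphi$ is supported in disjoint discs, one of which is $U$. Then the braid of $\varphi|_U$ can be found by following only the points of $P\cap U$, during any isotopy in $X$, and deforming their motion into $U$.

We write $B_k$ for the braid group of a disc, with standard generators $\sigma_i$. Its commutator subgroup is the kernel of the exponent sum. The exponent sum is the total angle through which the segments joining pairs of points turn, divided by $\pi$. We need three kinds of braids, mostly up to conjugacy.
\begin{itemize}
\item The counterclockwise rotation $\delta\in B_3$ through $2\pi/3$ has exponent sum $2$.
\item The full twist $T_k\in B_k$ is central and has exponent sum $k(k-1)$.
\item The braid $T_{r,r'}$ is obtained from $\sigma_1^2$ by replacing its strands with blocks of $r$ and $r'$ parallel strands. It has exponent sum $2rr'$.
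\end{itemize}

Finally we recall Thurston's theorem \cite{Th,Ban}. For a connected manifold $\Omega$ without boundary, the group $\Diff_c(\Omega)_0$ of $C^\infty$ diffeomorphisms joined to the identity by a compactly supported isotopy is perfect.

\subsection{Multisections and foliated bundles}

Put $F=\Sigma_f$. A multisection $S$ of degree $d$ of $\Sigma_b\times F$ is the same thing as a smooth map from $\Sigma_b$ to the space of $d$-point subsets of $F$. For $f\geq1$ this space is aspherical \cite{FN}. Hence a relation $\prod_{i=1}^b[\alpha_i,\beta_i]=1$ in $B_d(F)$ determines $S$ up to homotopy of that map. The surface $S$ is connected if and only if the $\alpha_i,\beta_i$ generate a transitive permutation group.

\begin{definition}
The \emph{sweep} $w(S)$ is the degree of the projection $S\to F$.
\end{definition}

The normal bundle of $S$ is the pullback of $TF$, so
\begin{equation}\label{eq:square}
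S^2=(2-2f)\,w(S).
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $U\subset F$ be a disc with an interior point $q$, and let $\alpha_i,\beta_i\in B_d(F-q)$. Suppose that $\prod[\alpha_i,\beta_i]$ is a braid in which $k$ points move in $U-q$ and the others rest outside $U$. Suppose also that the motion of the $k$ points is trivial in $B_k(U)$, and that each of them winds once around $q$, all in the same direction. Then the $\alpha_i,\beta_i$ define a multisection of sweep $\pm k$.
\end{lemma}

\begin{proof}
Over the complement of a disc in $\Sigma_b$, the multisection can be chosen disjoint from $\Sigma_b\times\{q\}$. Over the disc, use a null-homotopy in $U$. Each of the $k$ moving sheets then has intersection number $\pm1$ with $\Sigma_b\times\{q\}$, with the same sign for all of them.
\end{proof}

For $f\geq2$, a homomorphism $\pi_1(\Sigma_b)\to\Diff_0(F)$ defines a foliated bundle, which is smoothly trivial because $\Diff_0(F)$ is contractible. A finite orbit $P$ gives a compact leaf. This leaf is the multisection defined by the braids of the holonomy maps.

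\subsection{Framed discs}

Let $D'\subset D\subset\R^2$ be the closed discs of radii $1/200$ and $1/100$ about the origin. A \emph{framed disc} in a surface is an orientation preserving embedding of $D$. A diffeomorphism permutes disjoint framed discs $D_1,\dots,D_n$ \emph{rigidly} if it maps each of them to one of them, by the identity in these coordinates.

For each $k\geq1$, fix a set $P_k$ of $k$ points in the interior of $D'$. Let $H_k$ be the group of diffeomorphisms supported in the interior of $D$ that preserve $P_k$. Fix a Dehn twist $\tau$ supported in the interior of $D-D'$ whose braid is $T_k$ for every $k$. We let $H_k^n$ act on a surface with $n$ framed discs, the $i$th factor acting in $D_i$.

\section{Subtraction of multisections}

Suppose that the commutator of two braids in $F$ is supported in disjoint discs. We may think of the pair as a multisection over a torus with one singular fiber, having one singularity in each disc. If a second pair has the inverse commutator, then removing the singular fibers and gluing gives a multisection over $\Sigma_2$. In this section we construct the building blocks. We use diffeomorphisms throughout, so that the construction also yields foliations. The first block carries the sweep.

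\begin{proposition}\label{prop:tiled}
Let $f\geq2$, $M\geq20$ and $n=3(f-1)M^2$. There are disjoint framed discs $D_1,\dots,D_n\subset F$, a point $q$ outside them, and diffeomorphisms $x,y$ isotopic to the identity relative to $q$, with the following properties.

(a) The maps $x,y$ permute the framed discs rigidly, and generate a transitive permutation group.

(b) The commutator $[x,y]$ is supported in the interiors of disjoint discs $U_0,\dots,U_{f-1}$. The disc $U_0$ contains $q$ and one framed disc, every other $U_j$ contains three framed discs, and the remaining framed discs miss all the $U_j$.

(c) Under $[x,y]$, the center of the framed disc in $U_0$ winds once around $q$. For $j\geq1$, the braid of the three centers in $U_j$ is $\delta$.

(d) Each $U_j$, together with its framed discs and the restriction of $[x,y]$, is a copy of one of two models, one for $j=0$ and one for $j\geq1$. These models do not depend on $f$ or $M$.
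\end{proposition}

\begin{proof}
Three squares in the shape of an L, with opposite sides identified by translations, form a genus $2$ surface with one vertex, of angle $6\pi$. Take a connected unbranched cover of degree $f-1$, cut each square into $M^2$ squares, and rescale. This tiles $F$ by $n$ unit squares. It gives a branched covering $p:F\to\R^2/\Z^2$ with $f-1$ branch points $v_1,\dots,v_{f-1}$, each of local degree $3$. Let $v_0=q$ be a vertex nearest to the middle of one of the original squares. The $v_j$ have disjoint neighborhoods, which we call charts, mapping onto $[-3,3]^2$ with degree $1$ for $j=0$ and degree $3$ otherwise.

Fix a smooth function on $\R^2$, with values in $[0,1]$, which vanishes near $0$ and equals $1$ outside $[-\frac18,\frac18]^2$. Pull it back to the charts and extend it by $1$ to a function $\chi$ on $F$. Let $x$ and $y$ be the time-one maps of $\chi$ times the unit horizontal and vertical vector fields. Let the $D_i$ be the translates of $D$ centered in the squares. Then $x$ moves each $D_i$ one square to the right and $y$ moves it one square up, which proves (a).

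Let $U_j$ be the preimage of $[-\frac54,\frac14]^2$ in the chart at $v_j$. It is a disc, and it contains the framed discs centered over $(-\frac12,-\frac12)$. Suppose that a point $z$ does not lie over $[-\frac98,\frac18]^2$ in any chart. Then the flat unit square with lower left corner $z$ lies in the region where $\chi=1$. The commutator moves $z$ around the boundary of this square, and so fixes it. This proves (b). The restriction of $[x,y]$ to $U_j$ is computed inside the chart, which proves (d).

The track of the centers under $[x,y]$ is the preimage under $p$ of the boundary of $[-\frac12,\frac12]^2$, traversed counterclockwise from $(-\frac12,-\frac12)$. In the punctured torus, deform this loop to one that runs straight towards $0$, goes around a small circle, and returns. For the points in $U_j$ the lifted motion now takes place in $U_j$. Near $q$ it goes once around $q$. Near a branch point it is the motion of the three cube roots of a number going once around $0$, which is $\delta$.
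\end{proof}

The second block is a single relation, which we will embed in every handle of $F$. Part (a) will cancel the singularities $\delta$. Part (b) will correct exponent sums.

\begin{proposition}\label{prop:cross}
For $N\geq1$ there are a genus one surface $R_N$ with $N$ boundary components, and diffeomorphisms $x_N,y_N$ of $R_N$ isotopic to the identity, such that $[x_N,y_N]$ is supported in the interiors of disjoint discs $V_1,\dots,V_N$ and the following hold.

(a) For $N=1$, the disc $V_1$ contains three framed discs which $x_1$ and $y_1$ permute rigidly. The braid of their centers under $[x_1,y_1]$ is $\delta^{-1}$.

(b) Given integers $r,r_1,\dots,r_N\geq0$, there is a finite set invariant under $x_N$ and $y_N$, near which $[x_N,y_N]$ is the identity. It consists of $4N$ blocks in disjoint small discs, each block having $r$ or $r_j$ points for some $j$. The disc $V_j$ contains two blocks, of sizes $r$ and $r_j$, and the braid of the commutator in $V_j$ is $T_{r,r_j}^{-1}$. If the orientation of $R_N$ is reversed, this braid becomes $T_{r,r_j}$.
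\end{proposition}

\begin{proof}
In the torus $\R^2/(2N\Z\times2\Z)$, with coordinates $(s,t)$, let $R_N$ be the $\frac13$-neighborhood of the row $t=0$ and the $N$ columns $s\in2\Z$. Let $\rho:\R/2\Z\to[0,1]$ be smooth, supported in $[-\frac15,\frac15]$, and equal to $1$ on $[-\frac18,\frac18]$. Put
\[
x_N(s,t)=(s+\rho(t),t),\qquad y_N(s,t)=(s,t+\rho(s)).
\]
Let $Q$ be the union of the squares $(2j,0)+[-\frac15,\frac15]^2$, where the supporting annuli cross. If neither $z$ nor its images under $x_N$ and $y_N$ lie in $Q$, then $x_Ny_N$ and $y_Nx_N$ agree at $z$. So the commutator is supported in the interiors of the disjoint L-shaped discs
\[
V_j=(2j,0)+\Bigl([-\tfrac54,\tfrac14]\times[-\tfrac14,\tfrac14]\ \cup\ [-\tfrac14,\tfrac14]\times[-\tfrac54,\tfrac14]\Bigr).
\]

(a) Take the translates of $D$ centered at $(0,0)$, $(-1,0)$ and $(0,-1)$. During the four steps $x_1,y_1,x_1^{-1},y_1^{-1}$, the centers move along straight segments through the following positions, with $\lambda=1$:
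\[
\begin{array}{c|ccccc}
z_1&(0,0)&(\lambda,0)&(\lambda,0)&(0,0)&(0,-1)\\
z_2&(-1,0)&(0,0)&(0,\lambda)&(0,\lambda)&(0,0)\\
z_3&(0,-1)&(0,-1)&(0,0)&(-1,0)&(-1,0)
\end{array}
\]
Decreasing $\lambda$ to $\frac18$ creates no collision and deforms the motion into $V_1$. In each step, two of the points lie on one coordinate axis and the third lies off it, so the three points are never collinear. The space of noncollinear triples in the plane deformation retracts to a circle of equilateral triangles. Hence the braid is a power of $\delta$. The vectors $z_1-z_2$, $z_2-z_3$ and $z_1-z_3$ turn through $-\pi/2$, $-3\pi/4$ and $-3\pi/4$. The exponent sum is therefore $-2$, and the braid is $\delta^{-1}$.

(b) Place translates of one $r$-point subset of $D$ at the $2N$ points $(i+\frac12,0)$. Place translates of one $r_j$-point subset of $D$ at the two points $(2j,\pm\frac12)$. Both maps move these blocks by translations, and the commutator returns each block to its place. The disc $V_j$ contains the blocks at $(2j-\frac12,0)$ and $(2j,-\frac12)$. The vector from the second to the first passes through
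\[
(-\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12),\quad(\tfrac12,-\tfrac12),\quad(-\tfrac12,-\tfrac12),\quad(-\tfrac12,\tfrac12),
\]
so it turns once clockwise. Shortening the two excursions deforms the motion into $V_j$, and the braid is $T_{r,r_j}^{-1}$.
\end{proof}

The next proposition moves singularities from one framed disc to another without adding a handle to the base.

\begin{proposition}\label{prop:move}
Suppose that $x,y$ permute the framed discs $D_1,\dots,D_n$ rigidly and generate a transitive permutation group. Let $\eta=(\eta_i)\in H_k^n$. For each cycle $Z=(i_1,\dots,i_l)$ of the permutation induced by $[x,y]$, put $\eta_Z=\eta_{i_1}\cdots\eta_{i_l}$. Suppose that the product of all the $\eta_Z$, in some order, is $1$. Then there are $u,v\in H_k^n$ such that
\[
[ux,vy]=\eta\,[x,y].
\]
\end{proposition}

\begin{proof}
Let $\Theta$ be a one-holed torus with a base point on its boundary. Choose generators $\xi,\xi'$ of $\pi_1(\Theta)$ such that $[\xi,\xi']$ is the boundary loop. The permutations induced by $x,y$ define a connected $n$-sheeted covering $\widetilde\Theta\to\Theta$, whose boundary circles correspond to the cycles $Z$.

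Choose standard generators of $\pi_1(\widetilde\Theta)$ in which the boundary loops appear in the given order. Send the handle generators to $1$ and the boundary loops to the $\eta_Z$. By hypothesis this defines a homomorphism to $H_k$, and hence a flat principal $H_k$-bundle over $\widetilde\Theta$.

We can trivialize the fibers over the $n$ lifts of the base point so that the lift of $[\xi,\xi']$ starting at the $i$th point has holonomy $\eta_i$. Indeed, on the circle corresponding to $Z$, choose the trivialization at $i_1$ so that the total holonomy is $\eta_Z$, and then choose those at $i_2,\dots,i_l$ successively. Let $u_i$ and $v_i$ be the holonomies along the lifts of $\xi$ and $\xi'$ starting at the $i$th point.

A word in $ux$ and $vy$ acts on $D_i$, in the given coordinates, by the holonomy along the corresponding lifted path. So the two sides of the required equation agree on the framed discs. Elsewhere both are equal to $[x,y]$.
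\end{proof}

We finish this section with two results on commutators inside a framed disc. The first is needed only for Theorem \ref{thm:main}(b), and the second only for Theorem \ref{thm:linear}.

\begin{proposition}\label{prop:perfect}
If $\gamma\in H_k$ is the identity near $P_k$ and its braid has exponent sum zero, then $\gamma$ is a product of commutators in $H_k$.
\end{proposition}

\begin{proof}
Write the braid of $\gamma$ as a product of commutators, and lift their entries to elements of $H_k$ that are translations near each point of $P_k$. Dividing by the resulting product, we may assume that $\gamma$ has trivial braid and is the identity near $P_k$. Modulo $\Diff_c(\operatorname{int}D-P_k)_0$, it is then a product of Dehn twists about small circles around the points of $P_k$, and their inverses. By Thurston's theorem, it suffices to find a product of commutators in the class of each such twist.

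Milnor \cite{Mil} constructed a flat oriented plane bundle of Euler number $1$ over $\Sigma_2$. So there are four paths in $GL^+(2,\R)$, starting at the identity, such that the product of the two commutators is a loop generating $\pi_1(GL^+(2,\R))$. Realize each path by an isotopy which is supported in a small disc around the given point and is linear near that point. The corresponding product of two commutators in $H_k$ is the identity near the point. Its isotopy class in the punctured disc is measured by the loop of derivatives, so it is a single Dehn twist or the inverse of one.
\end{proof}

\begin{proposition}\label{prop:scales}
There is a constant $C_0$ with the following property. Let $k=2r=2^J$ with $J\geq2$, and let $A,A'\in B_k$ be conjugates of $T_{r,r}$ and $T_{r,r-1}$. Then $T_kA^{-1}A'^{-1}$ and $T_k^{-1}AA'$ are products of at most $C_0$ commutators.
\end{proposition}

\begin{proof}
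Write $\alpha\equiv\beta$ if $\alpha\beta^{-1}$ is a product of a number of commutators bounded independently of $J$. Conjugate elements are equivalent. We may multiply and invert equivalences, and reorder factors, a bounded number of times.

For $1\leq j\leq J$, divide the strands into $2^j$ consecutive blocks of equal size, which we call blocks of level $j$. Let $u_j$ be obtained from $\sigma_1\sigma_3\cdots\sigma_{2^j-1}$ by replacing each strand with such a block. A braid of parallel blocks commutes with any braid that does the same thing inside every block. Hence the $u_j$ commute with each other. The full twist on $k$ strands is $u_1^2$ times the full twists on the two halves, so by induction
\[
T_k=u_1^2u_2^2\cdots u_J^2 .
\]

For $2\leq j\leq J$, define $\iota_j:B_4\to B_k$ as follows. Each block of level $j-2$ consists of four blocks of level $j$, and $\iota_j(\alpha)$ braids these by $\alpha$, simultaneously in all blocks of level $j-2$. Then
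\[
\iota_j(\sigma_1\sigma_3)=u_j,\qquad \iota_j(\sigma_2\sigma_1\sigma_3\sigma_2)=u_{j-1}.
\]
For the same reason as above, the images of $\iota_j$ and $\iota_{j'}$ commute when $|j-j'|\geq2$. The braid
\[
\omega=(\sigma_1\sigma_3)^4(\sigma_2\sigma_1\sigma_3\sigma_2)^{-2}
\]
has exponent sum zero, so it is a product of some number $m_0$ of commutators in $B_4$. The elements $\iota_j(\omega)=u_j^4u_{j-1}^{-2}$ commute, and
\[
\prod_{j=2}^J\iota_j(\omega)=T_k\,u_J^2\,u_1^{-4}.
\]
Collecting the even and the odd values of $j$ separately, we see that this is a product of $2m_0$ commutators. Thus $T_k\equiv u_1^4u_J^{-2}$.

Next, $T_{r,r}=u_1^2$. Replace the strands in the identity $\sigma_1\sigma_2^2\sigma_1=\sigma_1^2\cdot\sigma_1^{-1}\sigma_2^2\sigma_1$ by blocks of sizes $r$, $r-1$ and $1$. This gives $T_{r,r}\equiv T_{r,r-1}T_{r,1}$, where
\[
T_{r,1}=(\sigma_r\cdots\sigma_1)(\sigma_1\cdots\sigma_r).
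\]
Each of the two factors is conjugate to $(\sigma_1\sigma_3\cdots\sigma_{r-1})(\sigma_2\sigma_4\cdots\sigma_r)$. All products of $r/2$ disjoint positive half twists are conjugate to $\mu=\sigma_1\sigma_3\cdots\sigma_{r-1}$. Hence $T_{r,1}\equiv\mu^4$, and likewise $u_J\equiv\mu^2$. It follows that $T_{r,r-1}\equiv u_1^2u_J^{-2}$, and so $T_{r,r}T_{r,r-1}\equiv T_k$.
\end{proof}

\section{Self-intersection computation}

We first fix some local data, which depend on none of $f$, $M$ and $k$.

Let $U$ be the model for the discs $U_j$, $j\geq1$, in Proposition \ref{prop:tiled}, and let $\varphi$ be the restriction of $[x,y]$ to it. By Proposition \ref{prop:cross}(a), there is an orientation preserving diffeomorphism $\psi:V_1\to U$ that matches the framed discs and carries $[x_1,y_1]$ to a map $\varphi'$ whose braid of centers is inverse to that of $\varphi$. Then $\varphi\varphi'$ fixes the three framed discs pointwise, and its braid of centers is trivial. Its mapping class in the complement of these discs is therefore a product of powers of the twists about their boundaries \cite[Proposition 3.19]{FM}. So there are integers $e_1,e_2,e_3$ such that
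\[
\varepsilon=(\tau^{e_1},\tau^{e_2},\tau^{e_3})\,\varphi\varphi'\ \in\ \Diff_c(\Omega)_0 ,
\]
where $\Omega$ is the interior of $U$ with the three copies of $D'$ removed.

Similarly, let $\varphi_0$ be the restriction of $[x,y]$ to $U_0$. Let $\Omega_0$ be the interior of $U_0$ with its copy of $D'$ removed; this is an annulus containing $q$. There is an integer $e_0$ such that
\[
\varepsilon_0=\tau^{e_0}\varphi_0\ \in\ \Diff_c(\Omega_0)_0 .
\]
For $j\geq1$, write $\varepsilon_j$ for the copy of $\varepsilon$ in $U_j$. Put
\[
e=e_0+(f-1)(e_1+e_2+e_3).
\]
We only need to know that $e$ is independent of $M$ and $k$, and that $|e|$ is at most an absolute constant times $f-1$.

Now let $k\geq1$. Put $r=\lfloor k/2\rfloor$. Put $r'=r-1$ if $k$ is even, and $r'=r+1$ if $k$ is odd. Then
\[
r+r'\leq k,\qquad 2r\leq k,\qquad 2r^2+2rr'=k(k-1).
\]
Apply Proposition \ref{prop:cross}(b) with $N=2|e|$ and with the $r_j$ alternately equal to $r$ and $r'$. (If $e=0$, omit this block.) Orient $R_N$ so that the braids in the $V_j$ have the sign of $e$. Embed each $V_j$ in the interior of $D$, preserving orientation, so that it meets $P_k$ exactly in its two blocks. The restriction of $[x_N,y_N]$ to $V_j$ becomes an element $\theta_j\in H_k$. The element
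\[
\gamma_k=\tau^e\,\theta_1^{-1}\cdots\theta_N^{-1}\in H_k
\]
is the identity near $P_k$, and its braid has exponent sum zero. So for some $m\geq0$ we can write
\begin{equation}\label{eq:gamma}
\gamma_k\,\zeta=\kappa_m\cdots\kappa_1,\qquad \kappa_i=[g_i,h_i],
\end{equation}
where $g_i,h_i,\zeta\in H_k$ and $\zeta$ has trivial braid.

\begin{proposition}\label{prop:glue}
Suppose that \eqref{eq:gamma} holds, that $M\geq20$, and that
\begin{equation}\label{eq:room}
n=3(f-1)M^2\ \geq\ 3f+6|e|+m .
\end{equation}
Let $P\subset F$ be the union of the copies of $P_k$ in the $n$ framed discs of Proposition \ref{prop:tiled}. There are diffeomorphisms $\alpha_1,\beta_1,\alpha_2,\beta_2$, preserving $P$ and isotopic to the identity relative to $q$, such that
\begin{equation}\label{eq:relation}
[\alpha_1,\beta_1][\alpha_2,\beta_2]=\varepsilon_0\,\varepsilon_1\cdots\varepsilon_{f-1}\,\zeta ,
\end{equation}
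where $\zeta$ acts in one framed disc outside the $U_j$. The group generated by $\alpha_1,\beta_1,\alpha_2$ is transitive on $P$. The braids of the four maps define a connected multisection of $\Sigma_2\times F$ of degree $nk$ and sweep $\pm k$.
\end{proposition}

\begin{proof}
The discs $U_j$ contain $3f-2$ framed discs. By \eqref{eq:room}, we can choose among the others the following distinct discs:
\begin{itemize}
\item $N$ discs $D^{\theta}_1,\dots,D^{\theta}_N$, and $2N$ auxiliary discs;
\item $m+1$ discs $D^{\kappa}_0,\dots,D^{\kappa}_m$, and one disc $D^\zeta$.
\end{itemize}

We begin with the second pair. Since $F$ has genus $f$, it contains $f-1$ copies of $R_1$ and one copy of $R_N$, all disjoint. Any two orientation preserving embeddings of a finite disjoint union of discs in $F$ differ by a diffeomorphism of $F$. We may therefore position these $f$ subsurfaces so that the following hold.
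\begin{enumerate}
\item The disc $V_1$ in the $j$th copy of $R_1$ is identified with $U_j$ by $\psi$.
\item The disc $V_j\subset R_N$ lies in $D_j^\theta$, by the embedding chosen above.
\item Each of the other $2N$ blocks of $R_N$ consists of points of $P$ in its own auxiliary disc.
\item The subsurfaces miss $U_0$, the discs $D_i^\kappa$ and $D^\zeta$, and all other points of $P$.
\end{enumerate}
For (4), apply the statement about embeddings with the listed discs, and small discs around the other points, included in the collection.

Choose $g_0\in H_k$ permuting $P_k$ cyclically, and put $h_0=1$. Define $\alpha_2$ to be $x_1$ on each copy of $R_1$, $x_N$ on $R_N$, $g_i$ on $D_i^\kappa$, and the identity elsewhere. Define $\beta_2$ in the same way from $y_1$, $y_N$ and the $h_i$. These maps preserve $P$ and are isotopic to the identity relative to $q$. The commutator $[\alpha_2,\beta_2]$ equals $\varphi'$ on $U_j$ for $j\geq1$, equals $\theta_j$ on $D_j^\theta$, equals $\kappa_i$ on $D_i^\kappa$ for $i\geq1$, and is the identity elsewhere.

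For the first pair, define $\eta\in H_k^n$ by the following table, with all other components trivial:
\[
\begin{array}{c|ccccc}
\text{position}&U_0&U_j\ (j\geq1)&D_j^\theta&D^\zeta&D_i^\kappa\ (i\geq1)\\ \hline
\eta&\tau^{e_0}&(\tau^{e_1},\tau^{e_2},\tau^{e_3})&\theta_j^{-1}&\zeta&\kappa_i^{-1}
\end{array}
\]
The commutator $[x,y]$ permutes the three framed discs in each $U_j$, $j\geq1$, cyclically, and it fixes the other framed discs. In the order of the table, the product of the $\eta_Z$ is
\[
\tau^e\,\theta_1^{-1}\cdots\theta_N^{-1}\,\zeta\,\kappa_1^{-1}\cdots\kappa_m^{-1}=1,
\]
by \eqref{eq:gamma}. Proposition \ref{prop:move} gives $\alpha_1=ux$ and $\beta_1=vy$ with $[\alpha_1,\beta_1]=\eta[x,y]$. Comparing the two commutators disc by disc gives \eqref{eq:relation}.

The maps $\alpha_1,\beta_1$ generate a transitive group on the set of framed discs, and $\alpha_2$ permutes $P\cap D_0^\kappa$ cyclically. This proves transitivity on $P$.

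Finally, take braids of $P$ in $F-q$ on both sides of \eqref{eq:relation}. The maps $\zeta$ and $\varepsilon_j$, $j\geq1$, have trivial braids. The braid of $\varepsilon_0$ is supported in $U_0$, and is trivial in $B_k(U_0)$ because $\varepsilon_0\in\Diff_c(\Omega_0)_0$. The map $\varphi_0$ fixes the framed disc in $U_0$ pointwise, and its center winds once around $q$. Hence each of the $k$ points in that disc winds once around $q$ in the same direction. The factor $\tau^{e_0}$ does not change these winding numbers. Lemma \ref{lem:sweep} now shows that the sweep is $\pm k$.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Divisibility by $2f-2$ follows from \eqref{eq:square}, and a constant section has square zero. For $k\geq1$, choose an expression \eqref{eq:gamma}, and then choose $M$ large enough for \eqref{eq:room}. Proposition \ref{prop:glue} gives a connected multisection of $\Sigma_2\times F$ of square $\pm(2f-2)k$. An orientation reversing diffeomorphism of $F$ changes the sign. For $b>2$, pull back by a map $\Sigma_b\to\Sigma_2$ that pinches $b-2$ handles. This map has degree one and is surjective on fundamental groups, so it preserves the sweep and connectedness.

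(b) By Thurston's theorem, there is an integer $m_1$ such that $\varepsilon^{-1}$ and $\varepsilon_0^{-1}$ are products of $m_1$ commutators in $\Diff_c(\Omega)_0$ and $\Diff_c(\Omega_0)_0$, respectively. It is independent of $f$, $M$ and $k$. Put $b_0=m_1+2$.

Given $k\geq1$, Proposition \ref{prop:perfect} allows us to take $\zeta=1$ in \eqref{eq:gamma}. Apply Proposition \ref{prop:glue} with $M$ large. The maps $\varepsilon_j$ have disjoint supports, so
\[
(\varepsilon_0\cdots\varepsilon_{f-1})^{-1}=\prod_{i=3}^{b_0}[\alpha_i,\beta_i],
\]
where the new maps $\alpha_i,\beta_i$ are isotopic to the identity relative to $P$. Together with \eqref{eq:relation}, this gives the equation $\prod_{i=1}^{b_0}[\alpha_i,\beta_i]=1$ in $\Diff_0(F)$. For $b>b_0$, let the remaining generators act trivially.

We obtain a foliation of $\Sigma_b\times F$ transverse to the fibers, in which the orbit $P$ gives a compact leaf. The generators with $i\geq3$ have trivial braids. So the leaf has the same sweep as the multisection of Proposition \ref{prop:glue}, and its square is $\pm(2f-2)k$. Conjugating by an orientation reversing diffeomorphism gives the other sign, and the product foliation gives zero.
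\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The upper bound is \eqref{eq:MW}. For the lower bound, take $k=2^J$ with $J\geq2$. Since $T_k$ is central, the braid of $\gamma_k$ is a product of $|e|$ elements of the kind treated in Proposition \ref{prop:scales}. So \eqref{eq:gamma} holds with $m\leq C_0|e|$. Recall that $|e|/(f-1)$ is bounded. Hence a single value of $M$ satisfies \eqref{eq:room} for all $f$ and $J$. Proposition \ref{prop:glue} gives connected multisections $S_J\subset\Sigma_2\times F$ of degree $d_J=3(f-1)M^2\,2^J$, with
\[
|S_J^2|=(2f-2)\,2^J=\frac{2d_J}{3M^2}.
\]

Consider the cyclic covering $\Sigma_b\to\Sigma_2$ of degree $b-1$ defined by sending the generator corresponding to $\beta_2$ to $1$ and the other three generators to $0$. Its fundamental group contains those three generators, so the pullback of $S_J$ is connected. The pullback has degree $d_J$, and its square is $(b-1)S_J^2$. If $d\geq12M^2f$, choose $J\geq2$ with $d/2<d_J\leq d$. Then
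\[
s(b,f,d)\ \geq\ \frac{(b-1)\,d}{3M^2}. \qedhere
\]
\end{proof}

\begin{remark}
The role of the building blocks can be seen in homology. Write the class of a multisection of degree $d$ and sweep $w$ as $d[\Sigma_b]+w[F]+A$, where $A\in H_1(\Sigma_b)\otimes H_1(F)$. Comparing $S^2=2dw+A^2$ with \eqref{eq:square} gives
\[
A^2=-2w(d+f-1).
\]
So a multisection of large sweep and large degree must have a large component $A$, which records how its points circulate around the handles of $F$. Proposition \ref{prop:cross}(b) adjusts this circulation so that the equation holds. Proposition \ref{prop:move} then shows that, when there are enough sheets, no further obstruction arises for our blocks and two handles in the base suffice.
\end{remark}

\end{document}
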